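# Error bounds for quantum Monte Carlo simulations at fixed winding number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the error caused by fixing the winding number $w$ in simulations of lattice bosons and quantum spins. The bounds hold at finite size $L$ and temperature $T=1/\beta$, and assume nothing about the stiffness. For positive weights, the energy in any sector differs from the ground state energy by at most the ordinary thermal error at $2T$ plus twice the free energy cost of the sector. The error of every bounded, time-reversal-even observable is linear in the same quantity, up to a logarithm. Two-sided bounds on the cost give a sharp criterion: in any joint limit of size and temperature, a sector has the exact free energy density if and only if $|w|/\beta L^{d-1}\to0$. With mixed signs, different sectors can have different zero-temperature limits, and all of them can be wrong.

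---

Quantum Monte Carlo (QMC) methods for bosons and spins sample closed world lines in imaginary time. On a periodic lattice these carry a winding number $w$, whose fluctuations measure the stiffness [1,2]. Local updates conserve $w$. Loop and worm updates can change it [3], but where they are inefficient the simulation remains in one sector. Henelius, Girvin and Sandvik [4] argued geometrically that any sector nevertheless gives the exact ground state as $\beta\to\infty$. They verified this for a rotor and, numerically, for Heisenberg models, and reported errors proportional to $T^\gamma$ with a model-dependent exponent. They left the case of mixed signs open.

The most detailed later theory comes from lattice gauge theory, where the topological charge freezes in the same way. Brower et al. [5] obtained the leading correction from a saddle point, and higher orders were worked out in Refs. [6,7]. In the present language these are asymptotic series in $1/\langle w^2\rangle$. They require a dominant ground state, $\langle w^2\rangle\gg1$ and $|w|\ll\langle w^2\rangle$, and they give no explicit bound on the remainder. They do not apply when the stiffness is very small, as in an insulator.

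Here we replace these expansions by inequalities that are free of such requirements. We first show that the errors in a sector are controlled by its free energy cost. We then bound this cost from both sides, with constants independent of $L$, $\beta$ and $w$. Finally we answer the question about mixed signs. Throughout, the simulation is assumed to be equilibrated within its sector.

To define the sectors, consider a periodic lattice of $V=L^d$ sites with occupation numbers $n_r=0,\dots,m$, so that $m=2S$ for spins. The Hamiltonian is $H=\sum_rh_r$. Each $h_r$ is Hermitian, conserves the particle number $N$, and acts on the cube $r+\{0,\dots,R\}^d$, with $1\le R<L$. Energy is measured in a unit for which $\|h_r\|\le1$. Traces run either over all states or over one particle number $0<N<mV$. Until we turn to mixed signs, we assume:

(i) The off-diagonal elements of every $h_r$ are real and nonpositive.

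(ii) The element of $h_r$ that moves one particle between $r$ and $r+e_\mu$ is at most $-\kappa<0$ whenever the occupation numbers allow the move.

This includes bipartite Heisenberg and XXZ models after a sublattice rotation. Disorder and further sign-free interactions are allowed.

A path $\omega$ is a sequence of configurations $x_j$, connected by off-diagonal events at times $\tau_j$. Its weight is

$$W(\omega)=e^{-\int D(x(\tau))d\tau}\prod_j\langle x_j|-h_{r_j}|x_{j-1}\rangle\,d\tau_j,\tag{1}$$

where $D$ is the diagonal part of $H$. The displacement of an event of $h_r$ is the change in $X_r=\sum_{\rho\in\{0,\dots,R\}^d}\rho\,n_{r+\rho}$. The displacements of a closed path add up to $Lw$ with $w\in\mathbb Z^d$, and we write $|w|=\sum_\mu|w_\mu|$.

Let $Z_w(\beta)$ be the total weight of the closed paths with winding number $w$, and let $F_w=-T\ln Z_w$. The energy measured in the sector is $E_w=-\partial_\beta\ln Z_w$. The symbols $Z$, $F$ and $E$ refer to the unrestricted ensemble, and $E_{\rm gs}$ is the ground state energy.

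Our first result holds for every $w$, $L$ and $\beta$, and requires no gap:

$$|E_w(\beta)-E_{\rm gs}|\le\epsilon_w(\beta)\equiv E(\beta/2)-E_{\rm gs}+2[F_w(\beta)-F(\beta)].\tag{2}$$

The second result concerns general observables. Suppose the ground state $\psi$ is unique, and let $\Delta$ be the gap of the finite system. Let $O$, with $0\le O\le1$, be any function of a path segment of duration $\tau$ that is unchanged when the segment is run backwards. Examples are diagonal operators and their autocorrelation functions, suitably rescaled. The ground state average $\langle O\rangle_{\rm gs}$ gives a segment from $x$ to $x'$ the weight $e^{\tau E_{\rm gs}}\psi(x)W(\omega)\psi(x')$.

Let $\epsilon\le\Delta$ be an upper bound on $\epsilon_w(\beta')$ for $\beta/2\le\beta'\le\beta$, and suppose that $t\equiv\tau+\Delta^{-1}\ln(\Delta/\epsilon)\le\beta/2$. Then

$$|\langle O\rangle_w-\langle O\rangle_{\rm gs}|\le2\epsilon\left[\tau+\frac{1+\ln(\Delta/\epsilon)}{\Delta}\right].\tag{3}$$

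A variational argument alone would give only $\sqrt{\epsilon/\Delta}$.

The third result bounds the cost. Put $\eta=|w|/\beta L^{d-1}$. For $\beta\ge1$ and $\eta\le1/2$,

$$\frac{2\eta^2}{5B^2}\,\beta V\le\beta(F_w-F)\le\frac d2\ln(1+2\pi K\beta)+C|w|L\lambda+\ln\frac1p .\tag{4}$$

Here $B=dmR(R+1)^d$, the constant $C$ depends only on $d,m,R,\kappa$, and $K\le B^2L^{d-2}$ is defined below Eq. (12). The logarithm $\lambda$ equals $\ln\min(L,1/\eta)$ when $N$ fluctuates, and $\ln L$ at fixed $N$. The number $p$ is the thermal probability that the lattice is neither empty nor full. It must appear, because those two states cannot wind. For $w=0$ the upper bound holds at all $\beta$ with only its first term.

To prove Eqs. (2) and (3), shift $H$ so that $E_{\rm gs}=0$. We enlarge the configurations to $\xi=(y,x,z)$, where $y$ records the starting configuration and $z\in\mathbb Z^d$ the accumulated displacement. Let $\tilde H$ act as $H$ does on $x$, while adding the displacement of each event to $z$. It is bounded and symmetric, with off-diagonal elements $-c_{\xi\xi'}\le0$. For a real vector $v$, define $\phi\ge0$ by $\phi(x)^2=\sum_{y,z}v(y,x,z)^2$. The Cauchy–Schwarz inequality, applied to each event, gives

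$$\langle v|\tilde H|v\rangle\ge\langle\phi|H|\phi\rangle\ge0.\tag{5}$$

For $0<s<\beta$ define

$$a=Z_w^{-1/2}e^{-s\tilde H}\sum_y|y,y,0\rangle,\qquad b=Z_w^{-1/2}e^{-(\beta-s)\tilde H}\sum_y|y,y,Lw\rangle .$$

Then $\sum_\xi a_\xi b_\xi=1$ and $\langle a|\tilde H|b\rangle=E_w$. We discard the connected components of the enlarged space on which $a$ or $b$ vanishes identically. On the others both are positive. At graph distance $k$ from the starting point they lie between $A^{-k-1}/k!$ and $A^{k+1}/k!$, with $A$ locally uniform in $s$. The sums below can therefore be differentiated term by term.

Set $v=\sqrt{ab}$, $J=a_\xi b_{\xi'}$ and $J'=a_{\xi'}b_\xi$. Define the nonnegative quantities

$$\mathcal U=\langle v|\tilde H|v\rangle,\qquad\mathcal C=\frac12\sum_{\xi\ne\xi'}c_{\xi\xi'}\left(\sqrt J-\sqrt{J'}\right)^2 .$$

Since $\sqrt{JJ'}=v_\xi v_{\xi'}$, we have at every $s$

$$E_w=\mathcal U-\mathcal C.\tag{6}$$

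Now consider $\Phi(s)=\sum_\xi a_\xi b_\xi\ln(b_\xi/a_\xi)$. Using $\partial_sa=-\tilde Ha$, $\partial_sb=\tilde Hb$ and $(J-J')\ln(J/J')\ge4(\sqrt J-\sqrt{J'})^2$, we find

$$\Phi'(s)=\frac12\sum_{\xi\ne\xi'}c_{\xi\xi'}(J-J')\ln\frac J{J'}+2E_w\ge2(\mathcal U+\mathcal C).\tag{7}$$

Jensen's inequality gives $\Phi\le\ln\sum b^2$ and $-\Phi\le\ln\sum a^2$. Hence both $\Phi(3\beta/4)$ and $-\Phi(\beta/4)$ are at most $\ln[Z_0(\beta/2)/Z_w(\beta)]$. Integrating Eq. (7) between these two times shows that, for some $s$,

$$\mathcal U+\mathcal C\le\frac2\beta\ln\frac{Z_0(\beta/2)}{Z_w(\beta)}\le\epsilon_w(\beta).\tag{8}$$

The last step uses $Z_0\le Z$ and $\ln[Z(\beta/2)/Z(\beta)]\le\beta E(\beta/2)/2$. Equations (6) and (8) prove Eq. (2). This argument is a lattice counterpart of the bound on the conserved energy of a Schrödinger bridge by its entropic cost [8].

Next we prove Eq. (3). Take $a$, $b$ and $v$ for the inverse temperature $\beta-t$, at a time $s$ where $\mathcal U\le\epsilon$. Insert there a window of duration $t$, which restores the total length $\beta$. A path in the window from $\xi$ to $\xi'$ has probability $q\,a_\xi W(\omega)b_{\xi'}$, where

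$$q=\frac{Z_w(\beta-t)}{Z_w(\beta)}=\exp\int_{\beta-t}^{\beta}E_w(\beta')\,d\beta'\ge e^{-t\epsilon}$$

by Eq. (2). By invariance under time translations we may place $O$ at the center of the window. Reversing the window preserves $W$ and $O$, and exchanges $J$ and $J'$. Writing $\int$ for the sum over window paths,

$$\langle O\rangle_w=q\int WO\,\frac{J+J'}2\ge q\int WO\,v_\xi v_{\xi'}\ge\int WO\,v_\xi v_{\xi'}-t\epsilon .\tag{9}$$

In the last step we used $\int Wv_\xi v_{\xi'}=\langle v|e^{-t\tilde H}|v\rangle\le1$.

Let $\phi$ be the unit vector built from $v$ as in Eq. (5), and let $\alpha=\langle\psi|\phi\rangle$. Equation (5) gives $1-\alpha^2\le\epsilon/\Delta$. We now restrict $v$ and $\phi$ to the particle number of $\psi$, where $\psi>0$ by the Perron–Frobenius theorem. This increases neither $\mathcal U$ nor the right side of Eq. (9). Then

$$v_\xi v_{\xi'}\le\frac12\left[v_\xi^2\frac{\psi(x')}{\psi(x)}+v_{\xi'}^2\frac{\psi(x)}{\psi(x')}\right].$$

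Because $e^{-tH}\psi=\psi$, the difference between the two sides, integrated against $W$, equals $\langle v|1-e^{-t\tilde H}|v\rangle\le t\epsilon$. The two terms on the right contribute equally by reversal symmetry. Therefore

$$\langle O\rangle_w\ge\left\langle[\phi(x)/\psi(x)]^2\,O\right\rangle_{\rm gs}-2t\epsilon,\tag{10}$$

where $x$ is the configuration at the start of the window.

Write $\phi/\psi=\alpha+g$, so that $(\phi/\psi)^2\ge\alpha^2+2\alpha g$. The vector $g\psi$ is orthogonal to $\psi$ and has norm at most $\sqrt{\epsilon/\Delta}$. It is propagated for a time $(t-\tau)/2$ before it meets $O$, which reduces its norm to at most $\epsilon/\Delta$. Thus

$$|\langle gO\rangle_{\rm gs}|=|\langle g\,(O-\tfrac12)\rangle_{\rm gs}|\le\epsilon/2\Delta .$$

Equation (10) becomes $\langle O\rangle_w\ge\langle O\rangle_{\rm gs}-2\epsilon/\Delta-2t\epsilon$. Applying this also to $1-O$ proves Eq. (3).

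We turn to Eq. (4), and undo the shift of $H$. As in Ref. [5], the sectors are Fourier components with respect to an angle, which here is a boundary twist:

$$H(\theta)=\sum_re^{i\theta\cdot X_r/L}h_re^{-i\theta\cdot X_r/L},\qquad\mathcal Z(\theta)={\rm Tr}\,e^{-\beta H(\theta)}=\sum_wZ_we^{i\theta\cdot w}.\tag{11}$$

For real $\theta$, $\mathcal Z$ is positive and periodic. Let $\theta_*$ maximize it. The thermal average of $\nabla H(\theta)$ vanishes at $\theta_*$. As in Bloch's argument on persistent currents [9], the Peierls–Bogoliubov inequality then gives

$$\mathcal Z(\theta)\ge\mathcal Z(\theta_*)e^{-\beta\langle H(\theta)-H(\theta_*)\rangle_{\theta_*}}\ge\mathcal Z(\theta_*)e^{-\beta K(\theta-\theta_*)^2/2}.\tag{12}$$

Here $K$ is the supremum of $\|(\hat n\cdot\nabla)^2H(\theta)\|$ over real $\theta$ and unit vectors $\hat n$. The eigenvalues of $\hat n\cdot X_r$ span at most $B$, so $K\le B^2L^{d-2}$.

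We average Eq. (12) over a period centered at $\theta_*$. Each direction gives a factor $\zeta^{-1}\int_0^\zeta e^{-\pi u^2/4}du$, with $\zeta^2=2\pi K\beta$. The functions $e^{-\pi u^2/4}$ and $(1+u^2)^{-3/2}$ both have integral one on $(0,\infty)$. The logarithm of their ratio is concave in $u^2$, starts from zero, and is initially positive. They therefore cross only once, and the factor is at least $\zeta^{-1}\int_0^\zeta(1+u^2)^{-3/2}du=(1+\zeta^2)^{-1/2}$. Hence

$$Z_0\ge(1+2\pi K\beta)^{-d/2}\,Z.\tag{13}$$

This is the upper bound in Eq. (4) for $w=0$. It also holds, with the same $K$, when $H$ is projected onto any set $\mathcal X$ of configurations.

For $w\ne0$ we put all the winding into a time interval $\tau_0=\eta\beta=|w|L/V$. During the remaining time we keep the path in a set $\mathcal X$, with zero winding. Let $G(x)$ be the weight of the paths of duration $\tau_0$ that return to $x$ with winding $w$. Since $\|H\|\le V$, Eq. (13) gives

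$$Z_w(\beta)\ge Z_0^{\mathcal X}(\beta-\tau_0)\min_{\mathcal X}G\ge\frac{e^{-|w|L}Z^{\mathcal X}(\beta)}{(1+2\pi K\beta)^{d/2}}\min_{\mathcal X}G.\tag{14}$$

One unit of winding is produced by one hop across each bond of a row, that is, of a closed straight line of $L$ sites. Label each site of the row as a donor or an acceptor. A donor must be nonempty, and emits a particle before it receives one. An acceptor must not be full, and receives before it emits. If both labels occur, these ordering constraints contain no cycle. Any order that obeys them is allowed by (ii) and restores the configuration. Such a labeling exists unless the row is entirely empty or entirely full.

First let $\mathcal X$ contain all configurations except the empty and the full lattice, so that $Z^{\mathcal X}=pZ$. If some direction has no usable row, an empty row must lie next to a full one. One hop between them makes a usable row, and can be undone afterwards. Thus winding $w$ can be produced with $k\le2|w|L$ hops, and

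$$G\ge e^{-\tau_0V}\frac{(\kappa\tau_0)^k}{k!}\ge e^{-|w|L}\left(\frac\kappa{2V}\right)^{2|w|L}.$$

With Eq. (14), this proves the upper bound with $\lambda=\ln L$.

It remains to treat $\eta>1/L$ with fluctuating $N$. Let $\ell=\lfloor1/\eta\rfloor$, and divide $\mathbb Z_L$ into arcs whose lengths lie in $[\ell,2\ell)$. Pin $n_r=m$ when $r_1+\dots+r_d$ is the first point of an arc, and $n_r=0$ when it is the second. Let $\mathcal X$ be the set of configurations with this pattern. The number of pinned sites is $n\le4\eta V$, and at most $n(R+1)^d$ terms of $H$ touch them. Comparing both $Z$ and $Z^{\mathcal X}$ with the system in which those terms are deleted gives

$$Z^{\mathcal X}\ge(m+1)^{-n}e^{-2\beta n(R+1)^d}Z\ge e^{-C'|w|L}Z.\tag{15}$$

Every row now contains the pinned pattern. Call the empty sites acceptors and all others donors. A chain of ordering constraints runs through consecutive sites with the same label, so it involves at most $2\ell$ hops. Divide the available time into $2\ell$ equal slots. All constraints are met if each hop lies anywhere in slot $j$, where $j$ is the number of hops in the longest chain ending with it.

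The $L^{d-1}$ parallel rows can wind simultaneously, so at most $|w|/L^{d-1}+d=\tau_0+d$ rounds are needed. Since $\beta\ge1$, each round can be given a time of at least $\tau_0/(\tau_0+d)\ge\eta/2d$. Each slot then lasts at least $\eta^2/4d$, and

$$G\ge e^{-|w|L}\left(\kappa\eta^2/4d\right)^{|w|L}.\tag{16}$$

Equations (14)–(16) prove the upper bound with $\lambda=\ln(1/\eta)$.

For the lower bound, take the imaginary twist $\theta_\mu=-iuL\,{\rm sgn}\,w_\mu$. Then $\mathcal Z(\theta)\ge Z_we^{uL|w|}$. The Hermitian part of $H(\theta)$ contains only even powers of commutators with $X_r$, and differs from $H$ in norm by at most $V(\cosh uB-1)$. For any matrix $M$, Schur triangularization and Peierls' inequality give $|{\rm Tr}\,e^M|\le{\rm Tr}\,e^{(M+M^\dagger)/2}$. Hence

$$(F_w-F)/V\ge u\eta-(\cosh uB-1).\tag{17}$$

Choosing $u=\eta/B^2$ completes the proof of Eq. (4). For $\eta>1/2$, the choice $u=1/2B^2$ shows that the cost per site is at least $1/10B^2$.

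We can now say exactly when a sector may replace the full ensemble. Let $N$ fluctuate, and consider any sequence of systems with $\beta\ge1$, $\beta V\to\infty$, and $p$ bounded away from zero. This covers $T\to0$ at fixed size, $L\to\infty$ at any fixed temperature (after a choice of energy unit), and all joint limits. The upper bound in Eq. (4), divided by $\beta V$, is at most $C\eta\ln(1/\eta)+o(1)$. Consequently

$$\frac{F_w-F}V\to0\quad\Longleftrightarrow\quad\frac{|w|}{\beta L^{d-1}}\to0.\tag{18}$$

In particular, for a chain at fixed temperature only $w=0$ has the correct thermodynamic limit. A nonzero winding number is then more than a boundary condition.

The condition in Eq. (18) also suffices for bulk observables. Let $Y$ be the time integral of an extensive diagonal operator, or the number of events of a given kind. Then $\Lambda(u)=(\beta V)^{-1}\ln\langle e^{uY}\rangle$ is minus the change of the unrestricted free energy per site when the corresponding coupling is varied. Jensen's inequality and $\langle e^{uY}\rangle_w\le(Z/Z_w)\langle e^{uY}\rangle$ give

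$$u\langle Y\rangle_w/\beta V\le\Lambda(u)+(F_w-F)/V.$$

Suppose $\Lambda$ converges near $u=0$ to a function that is differentiable at zero, which excludes a first-order transition in that coupling. Passing to the limit and letting $u\to0^\pm$ shows that $\langle Y\rangle_w/\beta V$ tends to $\Lambda'(0)$, as does $\langle Y\rangle/\beta V$.

Next we compare the bounds with exact results. For one particle with unit hopping, $Z_0=V I_0(2\beta)^d$, where $I_0$ is a modified Bessel function, and $K=2/L^2$. At low temperature $Z_0/Z\simeq(2\pi K\beta)^{-d/2}$, so both constants in Eq. (13) are optimal.

At fixed size, Eqs. (2)–(4) give the exponent $\gamma=1$ up to logarithms. For the energy, no model of our class does better at fixed $N$. To see this, take $\psi f$ normalized and use the identity

$$\langle\psi f|H(\theta)-E_{\rm gs}|\psi f\rangle=\frac12\sum_{r,\,x\ne x'}|\langle x'|h_r|x\rangle|\,\psi(x)\psi(x')\left|f(x')-e^{i\theta\cdot z/L}f(x)\right|^2,$$

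where $z$ is the displacement of the event. Some configuration has $|f(x)|\ge1$. Along a closed sequence of hops through it with winding $e_\mu$, the absolute differences on the right add up to at least $|1-e^{i\theta_\mu}|$. The lowest eigenvalue of $H(\theta)$ thus has a unique, nondegenerate minimum in each period, at $\theta=0$. This justifies the saddle point of Ref. [5], which gives

$$E_w=E_{\rm gs}+\tfrac d2T+O(T^2)\tag{19}$$

for fixed $w$ and $L$. The rotor is no exception. The law $T^{3/2}$ in Ref. [4] results from dividing its $w=0$ term by $Z$. Division by $Z_0=\sqrt{\pi/\beta}$ gives exactly $T/2$.

For the isotropic Heisenberg models of Ref. [4], the two polarized states belong to a multiplet of $2SV+1$ states. Hence $p\ge1/3$, and Eq. (18) applies. For $S=1/2$ and unit exchange, $K\le L^{d-2}/2$. Equations (2) and (13) then give, for all even $L$ and all $\beta$,

$$0\le\frac{E_0(\beta)-E_{\rm gs}}V\le\frac{E(\beta/2)-E_{\rm gs}}V+\frac{dT}{L^d}\ln\left(1+\pi\beta L^{d-2}\right),\tag{20}$$

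where $E_0$ is the energy at $w=0$. The left inequality holds because $E_0$ is a positive average of eigenvalues of $H(\theta)$, and $H(\theta)\ge E_{\rm gs}$ by (i). Equation (20) accounts for the approach from above seen in Ref. [4]. Up to the logarithm, it also matches the $T/L$ scaling found there for chains.

Finally we drop assumptions (i) and (ii). Equations (11)–(13) did not use them, so $Z_0$ is still a positive average over twists. It follows that $E_0(\beta)$ tends to $E_*$, the lowest eigenvalue of $H(\theta)$ minimized over $\theta$. The $w=0$ sector therefore gives the periodic ground state energy if and only if zero twist is optimal. Setting $\theta=0$ and $\beta\to\infty$ in Eq. (12) gives

$$0\le E_{\rm gs}-E_*\le d\pi^2K/2,\tag{21}$$

so the remaining error per site is $O(L^{-2})$.

Two examples show that the conclusion of Ref. [4] can fail with mixed signs. For the $S=1/2$ Heisenberg antiferromagnet on three sites with $S^z=1/2$, the twisted levels are $-\frac14+\cos[(2\pi j+\theta)/3]$. Hence

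$$Z_w=3(-1)^we^{\beta/4}I_{3w}(\beta).$$

Every sector gives $E_w\to-5/4$, whereas $E_{\rm gs}=-3/4$.

The sectors need not even agree with one another. Take one particle on a ring of $2M$ sites, with amplitude $+\sqrt2$ between neighbors and $+1$ between consecutive even sites. This sawtooth chain has the bands $-2$ and $2+2\cos k$, with $k=(2\pi j+\theta)/M$. Therefore

$$Z_w=Me^{2\beta}\delta_{w,0}+M(-1)^{Mw}e^{-2\beta}I_{Mw}(2\beta).$$

The energy tends to $-2$ for $w=0$, and to $0$ for every other $w$.

In summary, for sign-free models obeying (ii), the error of a fixed winding number is controlled linearly, up to a logarithm, by the free energy cost of the sector. Since $E(\beta/2)-E_{\rm gs}\le2TV\ln(m+1)$, Eqs. (3) and (4) guarantee an accuracy $\delta$ at a $\beta$ polynomial in $L$, $|w|$, $\tau$, $1/\Delta$ and $1/\delta$. This holds however small the stiffness is, provided $p$ is bounded below. The power of $T$ in the energy bound and the threshold (18) are optimal. We do not claim that the logarithms in the error bounds are. Where the series of Refs. [5–7] apply, they give more detailed information, such as the sign of the correction.

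Our results are related to the equivalence of path ensembles for conditioned Markov processes, which has been studied as a long-time limit for a fixed system [10]. The passage from a free energy cost to bulk averages is the standard entropy method [11]. The size-uniform estimate (4) and the nearly linear bound (3) are the main additions made here. Hastings [12] noted that the trivial sector of a particle on a circle has only polynomially small weight. He also argued that sectors labeled by a free group can give a wrong ground state. The global character of a constraint is thus not enough to make it harmless, and an estimate of its cost such as Eq. (4) is needed.

---

[1] E. L. Pollock and D. M. Ceperley, Phys. Rev. B **36**, 8343 (1987).

[2] A. W. Sandvik, AIP Conf. Proc. **1297**, 135 (2010); arXiv:1101.3281.

[3] H. G. Evertz, G. Lana and M. Marcu, Phys. Rev. Lett. **70**, 875 (1993); N. V. Prokof'ev, B. V. Svistunov and I. S. Tupitsyn, JETP **87**, 310 (1998).

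[4] P. Henelius, S. M. Girvin and A. W. Sandvik, Phys. Rev. B **57**, 13382 (1998); arXiv:cond-mat/9711110.

[5] R. Brower, S. Chandrasekharan, J. W. Negele and U.-J. Wiese, Phys. Lett. B **560**, 64 (2003); arXiv:hep-lat/0302005.

[6] S. Aoki, H. Fukaya, S. Hashimoto and T. Onogi, Phys. Rev. D **76**, 054508 (2007); arXiv:0707.0396.

[7] A. Dromard and M. Wagner, Phys. Rev. D **90**, 074505 (2014); arXiv:1404.0247.

[8] G. Conforti and L. Tamanini, arXiv:1912.10555; G. Clerc, G. Conforti and I. Gentil, arXiv:2007.07594.

[9] D. Bohm, Phys. Rev. **75**, 502 (1949).

[10] R. Chetrite and H. Touchette, Ann. Henri Poincaré **16**, 2005 (2015); T. Schmidt, arXiv:2608.19744.

[11] J. T. Lewis, C.-E. Pfister and W. G. Sullivan, J. Stat. Phys. **77**, 397 (1994).

[12] M. B. Hastings, with an appendix by M. H. Freedman, arXiv:1302.5733.
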